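# Optimal Envelope Control of Dynamical Freezing in Rydberg Atom Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

A strong periodic drive can hold a many-body system near its initial state, but interactions open channels through which it still heats. In Rydberg arrays with detuning $\Delta_0\cos\omega t$, a second harmonic in the Rabi frequency lowers the leading excitation amplitude from $x^{-1/2}$ to $x^{-3/2}$, where $x=\Delta_0/\omega$. This gain is perturbative and fails when interaction shifts approach $\Delta_0$. Here we determine how far Rabi modulation can go. We give an explicit envelope whose vacuum infidelity per atom after one cycle is at most $\exp(-cx/\ln x)$. The bound is non-perturbative and holds at every large $x$, for any number of atoms and for repulsive couplings of any strength at bounded coordination. Planar arrays of any size then stay frozen for $\exp(c'x/\ln x)$ cycles. For a hard blockade with interaction tails, the same envelope conserves the excitation number of every state. Finally, we prove that no waveform of fixed area and bounded slew rate improves the exponent $x/\ln x$ by more than a constant factor over the same class of arrays.

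## Introduction

Dynamical freezing is the suppression of many-body dynamics at special parameters of a strong periodic drive [1,2]. It occurs for the vacuum of a driven Rydberg chain [3]. In interacting systems it is usually established at low orders of perturbation theory, and higher-order processes can restore heating [4]. Two-tone drives give exact flat bands in the ideal PXP model [5], although resonant pair production can melt them [6].

Sarkar, Zindorf, Mukherjee, Bose and Ghosh observed freezing in arrays of up to 100 atoms and traced its degradation to van der Waals tails [7]. They showed that the modulation $\Omega\propto1+\cos2\omega t$ replaces the first-order amplitude $J_0(x)$ by $2J_1(x)/x$, and they suggested that other waveforms might do better. A subsequent analysis found that the freezing frequencies depend on the state and the spacing, and that the second harmonic loses its advantage once interaction shifts are comparable to $\Delta_0$ [8].

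Adiabatic theory offers tools for going beyond power laws. Exponential estimates for analytic Hamiltonians follow from dissipative paths in complex time [9]. Finite schedules with error $\exp[-cA/(\ln A)^q]$ in a slowness parameter $A$ are known for two-level problems [10]. For extended systems there are volume-independent adiabatic theorems [11], convergent expansions based on Wick rotation [12], and stretched-exponential estimates [13]. These many-body results assume bounded local interactions, so they are not uniform from weak coupling to blockade.

Here we construct a drive that freezes the vacuum uniformly over that whole range, and we prove a matching limit on all drives. The envelope has double-exponential edges. This shape, and a rate of the form $\exp(-cN/\ln N)$, are familiar from optimal numerical quadrature [14]. All results below are analytical and are proved in Methods.

## Results

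### Rydberg arrays and drive protocols

We consider $L$ two-level atoms with

$$
H(t)=\sum_i[\alpha_i-\Delta(t)]n_i+\frac{\Omega(t)}2\sum_i\lambda_i\sigma_i^x+\sum_{i<j}V_{ij}n_in_j,\qquad \Delta(t)=\Delta_0\cos\omega t. \tag{1}
$$

An *array* is any choice of couplings $V_{ij}\ge0$, static shifts $\alpha_i\ge0$ and relative amplitudes $\lambda_i\in[0,1]$. The shifts can represent undriven Rydberg atoms nearby, and the amplitudes a beam profile. Reference [7] has $\alpha_i=0$, $\lambda_i=1$ and $V_{ij}=C_6/r_{ij}^6$.

For vacuum freezing, geometry enters only through the coordination number

$$
z(E)=1+\max_i\sum_{j\ne i}\min(1,V_{ij}/E). \tag{2}
$$

Each neighbour contributes at most one, however strong its coupling.

Put $T=2\pi/\omega$ and $s=\omega t-\pi$, so that $-\Delta=\Delta_0\cos s$. A cycle is an interval $[s_-,s_+]$ of length $2\pi$. For our protocols we take $s_-=-\pi/2$. The infidelity lower bounds hold for any $s_-$. We write $\mathcal F_p$ for the return probability of the vacuum $|v\rangle$ after $p$ cycles.

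Fix $0<a<b<\pi/2$. The *one-pulse protocol* is

$$
\Omega(s)=\Omega_0\big[e^{-g(s)}-e^{-g(b)}\big]\quad(|s|\le b),\qquad
g(s)=2e^{-\beta a}\cosh\beta s,\qquad \beta=\frac{2\ln x}{b-a}, \tag{3}
$$

with $\Omega=0$ in the rest of the cycle. The *two-pulse protocol* adds a copy centred at $s=\pi$.

As $x\to\infty$, each pulse approaches a flat top of height $\Omega_0$ and width $2a$. The pulse area therefore stays finite. For $a=\pi/4$, the two-pulse protocol has asymptotically the same peak and mean Rabi frequency as the bi-frequency drive of Ref. [7]. The one-pulse protocol reaches that mean with twice the peak.

### Vacuum freezing at any interaction strength

Define

$$
\Gamma=\frac{(b-a)\cos b}{4b}\frac{\Delta_0}{\ln x},\qquad
K=\frac{(b-a)\Gamma}{4\omega}=\frac{(b-a)^2\cos b}{16b}\frac{x}{\ln x}. \tag{4}
$$

**Theorem 1.** *There is an $x_0$, depending only on $a$ and $b$, with the following property. For $x\ge x_0$ and every array with $24\sqrt{z(\Gamma)}\,\Omega_0\le\Gamma$, the one-pulse protocol gives*

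$$
1-\mathcal F_p\le p^2L\,e^{-2K}\qquad\text{for all }p\ge1. \tag{5}
$$

For comparison, the leading-order excitation probability of the bi-frequency drive is of order $x^{-3}$ between the zeros of $J_1$. Equation (5) decays faster than every power and every stretched exponential of $x$. It requires no tuning to a Bessel zero, and it does not assume that $\Omega_0T$ or $V_{ij}T$ is small. It also covers couplings $V_{ij}\sim\Delta_0$, which Ref. [7] identifies as the cause of heating on the honeycomb lattice.

### Freezing in planar arrays of any size

The factor $L$ in Eq. (5) is natural for a global fidelity. It disappears for the Rydberg density.

**Theorem 2.** *Under the assumptions of Theorem 1, let the atoms lie in a plane at mutual distances at least $d$, with $V_{ij}=C_6/r_{ij}^6$. Put $V_0=C_6/d^6$. After $p$ cycles, every atom satisfies*

$$
\langle n_i\rangle\le Ce^{-K/2}\qquad\text{whenever}\qquad p\le\frac{e^{K/8}}{1+V_0T}, \tag{6}
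$$

*where $C$ is an absolute constant.*

For such arrays $z(\Gamma)\le1+C(V_0/\Gamma)^{1/3}$, independently of $L$. The theorem therefore applies to chains, square lattices and honeycomb lattices in the thermodynamic limit, with the full interaction.

### Initial states beyond the vacuum

For general states we use the model on which the Floquet theory of Ref. [7] is built. Set $\alpha_i=0$ and $\lambda_i=1$, and replace $\sigma_i^x$ by $\sigma_i^x\prod_{j\sim i}(1-n_j)$, where each atom has at most $k$ blockaded neighbours. The $V_{ij}$ now denote only the tails outside the blockade. Let $N=\sum_in_i$ and $J=\Omega_0+\max_i\sum_jV_{ij}$.

**Theorem 3.** *For either protocol and all sufficiently large $x$, the one-cycle propagator $U$ obeys*

$$
\frac1L\big\|U^{\dagger p}NU^p-N\big\|\le Cp\,\frac J\omega\exp\!\Big[-\frac{c\,\Delta_0}{J+\omega\ln x}\Big]. \tag{7}
$$

*The constants and the threshold on $x$ depend only on $a$, $b$ and $k$.*

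At fixed $J/\omega$ the exponent is again of order $x/\ln x$. In an odd open chain with nearest-neighbour blockade, the $Z_2$ state is the only configuration of maximal $N$. Its infidelity is therefore at most $N_{\max}-\langle N\rangle$, which is at most $L$ times the right side of Eq. (7). Thus one drive freezes both the vacuum and the $Z_2$ state at every large $x$. Under the drives of Refs. [7,8], these states generally freeze at different frequencies.

### The limit of waveform control

A fixed harmonic content cannot give the uniformity of Theorem 1.

**Proposition 4.** *Let $\Omega(s)/\omega$ be continuous, non-negative, independent of $x$, and nonzero somewhere in the half-cycle $\Delta>0$. For every large $x$, some one-atom array with $0\le\alpha_1\le2\Delta_0$ has $1-\mathcal F_1\ge cx^{-3/2}$, where $c>0$ depends only on the waveform.*

This includes every drive $\Omega\propto1+\cos r\omega t$, even at its Bessel zeros. The next result lets the waveform depend freely on $x$. Call $\Omega\ge0$ *admissible* if it vanishes at both ends of the cycle, has area $\int\Omega\,dt\ge1$, and satisfies $|\dot\Omega|\le\Delta_0^2$.

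**Theorem 5.** *There is an absolute constant $C_0$ such that, for all sufficiently large $x$ and every admissible waveform, some two-atom array has*

$$
1-\mathcal F_1>\exp(-2C_0\,x/\ln x). \tag{8}
$$

Fix $z_0\ge2$ and an area $\mathcal A\ge1$. At large $x$, the pulse (3) normalized to this area is admissible. It also meets the condition of Theorem 1 for every array with $z(\omega)\le z_0$. Two-atom arrays have $z\le2$. Taking the infimum over admissible waveforms of area $\mathcal A$ therefore gives

$$
\boxed{\ \inf_{\Omega}\ \sup_{z(\omega)\le z_0}\ \frac{1-\mathcal F_1}{L}=\exp\!\Big[-\Theta\Big(\frac{x}{\ln x}\Big)\Big].\ } \tag{9}
$$

### Microscopic origin of the optimal rate

While the single pulse is on, the vacuum is the classical ground state. Tilting the time contour downward then damps each excitation at rate $\Gamma$. Repulsion only adds damping, so its strength drops out of the estimate. An excitation present at the end was either created early and damped, or created late, when the laser was nearly off.

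The available damping is of order $x\delta$, where $\delta$ is the half-width of a complex strip in which the envelope remains bounded. A bounded analytic function needs a distance of order $\delta\ln x$ to fall from order one to $e^{-x\delta}$. Fitting this distance into a cycle forces $\delta\lesssim1/\ln x$.

First-order theory misses this obstruction. A Gaussian $e^{-xs^2}$ cut off at $\pm b$ makes the first-order amplitude at most $e^{-cx}$ for all $\alpha\ge0$, as one sees by lifting the contour by a small constant. Theorem 5 shows that the nonlinear dynamics of a blockaded pair already rules out that rate.

## Discussion

Equation (9) settles the asymptotic limit of robust vacuum freezing by Rabi modulation, up to a constant in the exponent. The optimal rate is reached by returning the dressed vacuum adiabatically within each pulse. No interference between two resonant passages is needed, which explains the absence of special frequencies.

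The results are asymptotic. The constants are not optimized and give no useful bound at the values $x\approx4$–$13$ used in Ref. [7]. Decay, laser noise and imperfect extinction are not included. Optimality refers to the class (1), with its shifts and unequal amplitudes, so a pulse tailored to one known array may do better. Theorem 3 requires tails small compared with $\Delta_0$, and for a general state it conserves $N$ without preventing excitations from moving. Freezing ordered states uniformly in the interaction strength remains open.

## Methods

We set $\omega=1$ and take $x$ large. The constants $c,C>0$ may change from line to line.

### A. Expansion on a complex contour: proof of Theorem 1

Continue the formula in Eq. (3) to an entire function of complex time $\zeta$. Since $\cos1>1/2$,

$$
|\Omega(\sigma+i\tau)|\le\Omega_0\big[e^{-g(\sigma)/2}+e^{-g(b)}\big]\le2\Omega_0\qquad(|\tau|\le1/\beta). \tag{10}
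$$

**Lemma.** *Let $\zeta(\sigma)$ be a smooth path in $0\le\operatorname{Im}\zeta\le1/\beta$ that ends on the real axis at $\sigma=\sigma_e$. Suppose that*

$$
|\zeta'|\le2,\qquad \operatorname{Im}\zeta'\le0,\qquad \frac{d}{d\sigma}\operatorname{Im}(x\sin\zeta)\le-\Gamma. \tag{11}
$$

*Let $\psi$ be obtained by evolving $|v\rangle$ along the path. If $24\sqrt{z(\Gamma)}\,\Omega_0\le\Gamma$, then*

$$
\frac{\langle\psi|n_i|\psi\rangle}{\langle\psi|\psi\rangle}\le e^{1/2}\mathcal R^2,\qquad
\mathcal R=\int|\Omega(\zeta(\sigma))|\,e^{-\Gamma(\sigma_e-\sigma)/2}\,d\sigma. \tag{12}
$$

*Proof.* Append the complex-conjugate path, traversed backward. The doubled path still satisfies Eq. (11). Since $H(\bar\zeta)=H(\zeta)^\dagger$, its vacuum-to-vacuum amplitude is $\langle\psi|\psi\rangle>0$.

Expand this amplitude in its absolutely convergent Dyson series in $\Omega$. A history is a set of segments $y=(i,I)$, meaning that atom $i$ is excited on $I=[\sigma_1,\sigma_2]$. A segment has weight

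$$
d\nu(y)=-\tfrac14\lambda_i^2\,\Omega(\zeta_1)\Omega(\zeta_2)\,
e^{-i\int_{\zeta_1}^{\zeta_2}(\alpha_i+x\cos\zeta)d\zeta}\,d\zeta_1d\zeta_2 .
$$

By Eq. (11), $|d\nu|\le|\Omega(\zeta_1)\Omega(\zeta_2)|e^{-\Gamma|I|}d\sigma_1d\sigma_2$.

Each pair of segments contributes a factor $1+\phi(y,y')$. It equals one for disjoint intervals and zero for overlapping intervals on the same atom. Otherwise it is $\exp(-iV_{ij}\int_{I\cap I'}d\zeta)$. Because $V_{ij}\ge0$ and the path descends,

$$
|1+\phi|\le1. \tag{13}
$$

For overlapping segments on different atoms we also have

$$
|\phi|\le2\min(1,V_{ij}|I'|)\le2\min(1,V_{ij}/\Gamma)(1+\Gamma|I'|).
$$

Set $w(y)=(1+\Gamma|I|)/2$. The intervals of length $r$ that meet $I$ have starting points in a set of measure at most $|I|+r$. Hence

$$
\begin{aligned}
\int|\phi(y,y')|e^{w(y')}|d\nu(y')|
&\le8e^{1/2}z\Omega_0^2\int_0^\infty(|I|+r)(1+\Gamma r)e^{-\Gamma r/2}dr\\
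&=8e^{1/2}\frac{z\Omega_0^2}{\Gamma^2}(20+6\Gamma|I|)\le w(y)-0.04 .
\end{aligned} \tag{14}
$$

We now use the Kirkwood–Salsburg argument [15]. For a list $Y$ of segments, define

$$
Z(Y)=\sum_{m\ge0}\frac1{m!}\int d\nu(y_1)\cdots d\nu(y_m)\prod_{\text{pairs in }(Y,y_1,\dots,y_m)}(1+\phi).
$$

Then $Z(\emptyset)=\langle\psi|\psi\rangle$. Expanding the factors that join one fixed segment $y$ to the integrated segments gives

$$
Z(y,Y)=\prod_{y'\in Y}[1+\phi(y,y')]\sum_{m\ge0}\frac1{m!}\int\prod_{l=1}^m\big[\phi(y,y_l)\,d\nu(y_l)\big]\,Z(Y,y_1,\dots,y_m).
$$

Let $Z_*=\sup_{Y\ne\emptyset}|Z(Y)|e^{-\sum_{y\in Y}w(y)}$. This is finite by Eq. (13), since $|\nu|$ has finite mass. Equations (13) and (14) give $Z_*\le e^{-0.04}\max\{Z_*,Z(\emptyset)\}$, and so $Z_*\le Z(\emptyset)$.

Finally, $\langle\psi|n_i|\psi\rangle=\int Z(y)\,d\nu(y)$, taken over the segments on atom $i$ that contain the midpoint $\sigma_e$. Inserting $|Z(y)|\le e^{w(y)}Z(\emptyset)$ gives Eq. (12). ∎

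Now define a tilted path $\zeta=\sigma+i\tau(\sigma)$ by

$$
\sinh\tau(\sigma)=\frac\Gamma x\,\frac{b-\sigma}{\cos\sigma},\qquad -b\le\sigma\le b. \tag{15}
$$

The height $\tau$ decreases because $(b-\sigma)\tan\sigma\le1$. It starts at $\tau_0\le\sinh\tau_0=1/\beta$, and $|\tau'|=O(1/\ln x)$. Moreover $\operatorname{Im}(x\sin\zeta)=\Gamma(b-\sigma)$, so Eq. (11) holds. It also holds on the vertical path from $-b+i\tau_0$ down to $-b$, because $x\cos b\ge\Gamma$.

We have $g(\sigma)\ge x$ for $\sigma\ge(a+b)/2$, and $g(\pm b)\ge x^2$. Splitting the tilted integral at $(a+b)/2$ gives

$$
\mathcal R_{\rm tilt}\le\frac{4\Omega_0}\Gamma(e^{-K}+e^{-x/2})\le\frac{e^{-K}}3,\qquad
\mathcal R_{\rm vert}\le\frac{4\Omega_0}{\Gamma}e^{-x^2/2}\le\frac{e^{-K}}6 .
$$

The solution of $i\partial_\zeta\psi=H(\zeta)\psi$ with $\psi(-b+i\tau_0)=|v\rangle$ is entire. Its normalized values $\psi_\pm$ at $\pm b$ therefore satisfy $\psi_+=U_{\rm pulse}\psi_-$, where $U_{\rm pulse}$ is the physical real-time propagator.

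Let $D(\psi,\chi)=\sqrt{1-|\langle\psi|\chi\rangle|^2}$ be the trace distance. Since $1-|v\rangle\langle v|\le N$, the lemma gives

$$
D(U_{\rm pulse}v,v)\le D(v,\psi_-)+D(\psi_+,v)\le\tfrac12e^{1/4}\sqrt L\,e^{-K}\le\sqrt L\,e^{-K}.
$$

Evolution outside the pulse fixes $|v\rangle$. Unitary invariance and the triangle inequality give $D(U^pv,v)\le p\sqrt L\,e^{-K}$. ∎

### B. Large arrays: proof of Theorem 2

Put $\epsilon=e^{-K}$, $t=pT$, $R=\epsilon^{-1/2}$ and $m=\lceil C_1\epsilon^{-1/8}\rceil$. By assumption $p$ and $V_0t$ are at most $\epsilon^{-1/8}$. The disc $\mathcal B$ of radius $(m+1)Rd$ about atom $i$ contains at most $C\epsilon^{-5/4}$ atoms.

Let $H'$ keep all one-atom terms, but only the couplings inside $\mathcal B$ of length at most $Rd$. Deleting couplings does not increase $z$. Theorem 1 applied to $\mathcal B$ gives

$$
\langle n_i\rangle_{H'}\le p^2|\mathcal B|\epsilon^2\le C\epsilon^{1/2}.
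$$

Let $O(t')=U'(t,t')^\dagger n_iU'(t,t')$, which is supported in $\mathcal B$. By Duhamel's formula, restoring the deleted couplings changes $\langle n_i\rangle$ by at most

$$
\int_0^tdt'\sum_{\text{deleted}}V_{jl}\,\|[n_jn_l,O(t')]\|.
$$

Bonds longer than $Rd$ have total strength at most $CV_0R^{-4}$ per atom. They contribute at most $CV_0t|\mathcal B|R^{-4}\le C\epsilon^{5/8}$.

Any other deleted bond touching $\mathcal B$ has its inner end $j$ more than $m$ retained bonds away from $i$. The Lieb–Robinson bound, which is unaffected by on-site terms [16], gives

$$
\|[n_j,O(t')]\|\le2\sum_{q\ge m}\frac{(CV_0t)^q}{q!}\le4\cdot2^{-m}
$$

for $C_1$ large enough. These bonds contribute at most $CV_0t|\mathcal B|2^{-m}\le C\epsilon^{1/2}$. Adding the three terms proves Eq. (6). ∎

### C. Number conservation: proof of Theorem 3

We adapt the normal-form iteration of Ref. [17] to analytic time dependence. For $O=\sum_SO_S$, with $S$ ranging over sets of atoms, define $\|O\|_\kappa=\max_i\sum_{S\ni i}e^{\kappa|S|}\|O_S\|$.

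Only overlapping supports contribute to a commutator. Using $|S|e^{-\eta|S|}\le1/(e\eta)$ gives $\|[G,O]\|_{\kappa-\eta}\le4\|G\|_\kappa\|O\|_\kappa/(e\eta)$. Applying this $m$ times with step $\eta/m$ gives

$$
\frac1{m!}\|\mathrm{ad}_G^mO\|_{\kappa-\eta}\le(4\|G\|_\kappa/\eta)^m\|O\|_\kappa. \tag{16}
$$

Consider one pulse and perform $n$ steps. At step $l$, use $\kappa=2-l/n$ and take the supremum over $\zeta$ within distance $(1-l/n)/\beta$ of $[-b,b]$. On these sets $|x\cos\zeta|\ge cx$. Write

$$
H_l=x\cos\zeta\,N+D_l+O_l,
$$

where $D_l$ commutes with $N$, and $O_l$ averages to zero under conjugation by $e^{i\varphi N}$. Initially $\|D_0\|+\|O_0\|\le CJ$. The generator

$$
G_l=\frac{i}{2\pi x\cos\zeta}\int_0^{2\pi}\varphi\,e^{i\varphi N}O_le^{-i\varphi N}d\varphi
$$

is anti-Hermitian for real $\zeta$. It satisfies $[G_l,x\cos\zeta\,N]=-O_l$ and $\|G_l\|\le C\|O_l\|/x$.

The change of frame $\psi\mapsto e^{G_l}\psi$ replaces $O_l$ by

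$$
E_l=\sum_{m\ge1}\frac{\mathrm{ad}_{G_l}^m}{m!}\Big(D_l+\frac m{m+1}O_l\Big)+i\sum_{m\ge0}\frac{\mathrm{ad}_{G_l}^m\,\partial_\zeta G_l}{(m+1)!}.
$$

Add the $\varphi$-average of $E_l$ to $D_l$, and call the remainder $O_{l+1}$.

Choose $n=\lfloor cx/(J+\beta)\rfloor$ with $c$ small. As long as $\|D_l\|+\|O_l\|\le CJ$, we have $\|G_l\|\le1/(8n)$. Equation (16) and Cauchy's estimate then give

$$
\|E_l\|\le C\frac nx(J+\beta)\|O_l\|\le\tfrac14\|O_l\|.
$$

Thus $\|O_{l+1}\|\le\|O_l\|/2$, and $\|D_l\|+\|O_l\|$ does not increase. This closes the induction and gives $\|O_n\|\le CJ2^{-n}$.

The same estimates hold on the shrinking discs centred at $\pm b$. There Eq. (10) gives $\|O_0\|\le CJe^{-x^2/6}$, so $\sum_l\|G_l(\pm b)\|\le CJe^{-x^2/6}$.

The operator norm of $[O,N]$ is at most $L\|O\|_0$. Applying this to $O_n$ and to the endpoint generators gives $\|[U_{\rm pulse},N]\|\le CLJ2^{-n}$. The sign of $\cos s$ was not used, so the second pulse obeys the same bound. Between pulses $N$ is conserved exactly. Summing over pulses proves Eq. (7). ∎

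### D. Optimality: proof of Theorem 5

Put $M=C_0x/\ln x$ and suppose that $1-\mathcal F_1\le e^{-2M}$ for all two-atom arrays. Call a quantity *negligible* if it is at most $e^{-cM}$ for large $x$, with $c>0$ absolute and independent of $C_0$. Multiplication by a fixed power of $x$ preserves this property.

We use the two-constants theorem [18]. If a holomorphic function is bounded by $m_2$ in a domain, and by $m_1$ on a boundary set whose harmonic measure at $\zeta$ is $\vartheta$, then its modulus at $\zeta$ is at most $m_1^{\vartheta}m_2^{1-\vartheta}$.

**Step 1: one atom probes the other.** Let $u=\Omega/\int\Omega$, extended by zero outside the cycle. Put $f=ue^{ix\sin s}$, and write $\hat h(\alpha)=\int h(s)e^{i\alpha s}ds$.

Give the two atoms shifts $0$ and $\alpha$, and couplings $\lambda u\sigma_1^x$ and $\mu u\sigma_2^x$. The area condition allows all $\lambda,\mu\in[0,1/2]$.

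Let $V_{12}\to\infty$. Each Dyson term that visits the doubly excited state vanishes by the Riemann–Lebesgue lemma, and the series converges uniformly in $V_{12}$. The limiting interaction-picture amplitudes obey

$$
iA'=\lambda\bar fB+\mu\bar fe^{-i\alpha s}P,\qquad iB'=\lambda fA,\qquad iP'=\mu fe^{i\alpha s}A, \tag{17}
$$

with initial values $(1,0,0)$ and $|P(s_+)|\le e^{-M}$.

Let $A_\lambda,B_\lambda$ be the solution at $\mu=0$. Since $\int|f|=1$, we have $|P|\le\mu$ and $|A-A_\lambda|\le\mu^2$. Therefore

$$
\big|P(s_+)+i\mu\,\widehat{fA_\lambda}(\alpha)\big|\le\mu^3. \tag{18}
$$

Taking $\mu=e^{-M/3}$ shows that $\widehat{fA_\lambda}(\alpha)$ is negligible, uniformly for $\alpha\ge0$ and $\lambda\in[0,1/2]$.

The functions $A_\lambda,B_\lambda$ are entire in $\lambda$ and bounded by $e^{|\lambda|}$. The two-constants theorem in $\{|\lambda|<2\}\setminus[0,1/2]$ extends the conclusion to all complex $|\lambda|\le1$. From now on $A,B$ denote $A_\lambda,B_\lambda$.

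**Step 2: continuation to complex time.** Let $\mathcal E_\Lambda$ be the bounded continuous functions whose Fourier transform vanishes for $\alpha>\Lambda$. They extend holomorphically to the upper half-plane, with

$$
|h(\zeta)|\le\|h\|_\infty e^{\Lambda\operatorname{Im}\zeta},\qquad \mathcal E_\Lambda\mathcal E_{\Lambda'}\subset\mathcal E_{\Lambda+\Lambda'}. \tag{19}
$$

We need one observation. Suppose $h$ is supported in the cycle and has Lipschitz constant polynomial in $x$. If $\hat h$ is negligible on a set in the supremum or $L^2$ norm, then it is negligible there in both $L^1$ and $L^2$. To see this, split at $|\alpha|=e^{c'M}$ with $c'$ small, and bound the tail using $\|\alpha\hat h\|_2=\sqrt{2\pi}\|h'\|_2$. The observation applies to $f$, $A'$ and $B'$.

Step 1 at $\lambda=0$ shows that $\hat f$ is negligible for $\alpha\ge0$. Since $u$ is real, $\bar f=fe^{-2ix\sin s}$, and hence

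$$
\overline{\hat f(-\alpha)}=\sum_nJ_n(2x)\hat f(\alpha-n),\qquad |J_n(2x)|\le\frac{x^{|n|}}{|n|!}.
$$

Splitting the sum at $|n|=6x$ shows that $\hat f$ is also negligible for $\alpha\le-6x$.

Let $\tilde f$ be $f$ with its spectrum restricted to $[-6x,0]$, and put $\tilde f^*(\zeta)=\overline{\tilde f(\bar\zeta)}$. Both are entire, with $\tilde f\in\mathcal E_0$ and $\tilde f^*\in\mathcal E_{6x}$. The difference $f-\tilde f$ is negligible in the supremum and $L^2$ norms.

For $(h,\Lambda)=(B,1)$ and $(A,7x)$, define

$$
\tilde h(s)=h(s)-\frac1{2\pi}\int_\Lambda^\infty\frac{\widehat{h'}(\alpha)}{-i\alpha}e^{-i\alpha s}d\alpha. \tag{20}
$$

Then $\tilde h,\tilde h'\in\mathcal E_\Lambda$. Because $B'=-i\lambda fA$, Step 1 makes $B-\tilde B$ and its derivative negligible. Consequently $A'=-i\lambda\bar fB$ differs negligibly in $L^2$ from $-i\lambda\tilde f^*\tilde B\in\mathcal E_{6x+1}$. So $A-\tilde A$ and its derivative are negligible too.

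The residuals

$$
r_1=i\tilde B'-\lambda\tilde f\tilde A,\qquad r_2=i\tilde A'-\lambda\tilde f^*\tilde B \tag{21}
$$

therefore lie in $\mathcal E_{7x}$ and are at most $e^{-c_1M}$ on the real axis, with $c_1$ absolute. Set $\delta=c_1M/(30x)$. By Eq. (19), $|r_{1,2}|\le e^{-c_1M/2}$ for $0<\operatorname{Im}\zeta\le2\delta$.

**Step 3: the envelope is bounded in a strip.** Put $Q=\tilde f\tilde f^*$. Let $S=|Q(\zeta_1)|$ be its maximum modulus on the line $\operatorname{Im}\zeta=\delta$. We claim that $S\le x^9$. Suppose otherwise.

The spectrum of $Q$ lies in $[-6x,6x]$, so Bernstein's inequality gives $|Q'(\zeta)|\le6xSe^{6x|\operatorname{Im}\zeta-\delta|}$. Hence $|Q|\ge S/2$ on the disc $|\zeta-\zeta_1|\le1/(20x)$.

On this disc $|\tilde f|$ and $|\tilde f^*|$ are at most $e^x$, and their product exceeds one. Their logarithms are therefore harmonic and bounded by $x$ in absolute value, with gradients $O(x^2)$ near the centre. So within distance $x^{-3}$ of $\zeta_1$, each modulus is at least half its central value.

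Take $|\lambda|=1$ and let $m(\rho)=\max_{|\zeta-\zeta_1|\le\rho}|\tilde A|$. Use Eq. (21) to express $\tilde A$ through $\tilde B'$, and $\tilde B$ through $\tilde A'$. Two Cauchy estimates with step $\ell=x^{-4}/2$ give, for $\rho+2\ell\le x^{-3}$,

$$
m(\rho)\le\frac4{S\ell^2}\,m(\rho+2\ell)+\Big(\frac4{S\ell}+\frac2{|\tilde f(\zeta_1)|}\Big)e^{-c_1M/2}.
$$

The first coefficient is at most $16/x$. The last term is negligible, because $1/|\tilde f(\zeta_1)|=|\tilde f^*(\zeta_1)|/S\le x^Ce^{c_1M/5}$. Also $m(x^{-3})\le Ce^{c_1M/2}$ by Eq. (19).

Iterating $\lfloor x\rfloor$ times shows that $\tilde A(\zeta_1)$ is negligible on the whole circle $|\lambda|=1$. By Eqs. (19) and (20), however, $\tilde A(\zeta_1)$ is entire in $\lambda$ and equals one at $\lambda=0$. This contradicts the maximum principle and proves the claim.

Since $Q(\bar\zeta)=\overline{Q(\zeta)}$ and $Q$ is bounded in the strip, it follows that $|Q|\le x^9$ throughout $|\operatorname{Im}\zeta|\le\delta$.

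**Step 4: such an envelope cannot switch off in time.** On the real axis $Q=|\tilde f|^2$. It is negligible on $[s_+,\infty)$. At some $s_0$ in the cycle we have $u(s_0)\ge1/(2\pi)$, so $Q(s_0)\ge1/50$.

The map $\xi=e^{\pi(\zeta-s_+)/\delta}$ sends the strip, slit along $[s_+,\infty)$, onto $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. At $\xi\in(0,1)$, the harmonic measure of $[1,\infty)$ is $(2/\pi)\arcsin\sqrt\xi$. At the image of $s_0$ this is at least $(2/\pi)e^{-\pi^2/\delta}$. The two-constants theorem gives

$$
-\ln50\le9\ln x-cMe^{-\pi^2/\delta}.
$$

Choose $C_0=60\pi^2/c_1$. Then $e^{-\pi^2/\delta}=x^{-1/2}$, and the right side tends to $-\infty$. This contradiction proves Eq. (8). ∎

### E. Fixed waveforms: proof of Proposition 4

Define $u$ and $f$ as in Section D. Choose a smooth $\chi\ge0$, compactly supported inside the cycle where $\cos s<0$, with $\int u\chi>0$. Let $\Phi$ be the Fourier transform of $\chi e^{ix\sin s}$.

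For $\alpha\notin[0,2x]$, the phase derivative obeys $|x\cos s+\alpha|\ge c(x+|\alpha|)$ on the support of $\chi$. Two integrations by parts give $|\Phi(\alpha)|\le C(x+|\alpha|)^{-2}$ there. On $[0,2x]$, Cauchy–Schwarz gives $\int|\Phi|\le C\sqrt x$. Since $|\hat f|\le1$, Parseval's identity yields

$$
\int u\chi\le C\sqrt x\max_{0\le\alpha\le2x}|\hat f(\alpha)|+C/x.
$$

Thus $|\hat f(\alpha)|\ge cx^{-1/2}$ for some $\alpha\in[0,2x]$. Equation (18) with $\lambda=0$ and $\mu=c'x^{-1/4}$, for small $c'$, gives $|P(s_+)|^2\ge cx^{-3/2}$. ∎
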